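\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\e}{\varepsilon}

\title{A short proof of equidistribution of singular measures on nilmanifolds and skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Polo's theorem on a minimal nilrotation $T$ and a measure $\mu$ that projects to Haar measure on the maximal torus factor. The measures $T^n_\star\mu$ converge to Haar measure in uniform density, uniformly in $\mu$, and they converge outright in the 2-step case. The proof consists of one commutator identity and the Cauchy--Schwarz inequality. It uses no approximation of $\mu$, no spectral theory and no earlier equidistribution theorem for nilmanifolds. The same argument handles iterated skew products. Polo's statement also asserts convergence outside a single set of uniform density zero. We show that this clause is true in step at most $2$ and false in every higher step, where it must be corrected to ordinary density zero. This also answers his question whether all minimal nilrotations are twisting.
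\end{abstract}

\section{Introduction}

A {\it topological dynamical system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$. For a measure $\mu$ and a complex function $f\in C(X)$ we write
\[ \mu(f)=\int_X f\,d\mu,\qquad f_n=f\circ T^n,\qquad T^n_\star\mu(f)=\mu(f_n), \]
and $\|f\|$ is the supremum norm. Mixing of an invariant measure $m$ says that $T^n_\star\mu\to m$ in the weak$^\star$ topology for all probability measures $\mu\ll m$. Polo \cite{polo} studied systems in which many singular measures have this property, either exactly or on average. Our aim is to prove his equidistribution theorems by a direct argument.

We first fix notation. Let $X=G/\G$ be a {\it nilmanifold}: $G$ is a connected nilpotent Lie group and $\G$ is a discrete cocompact subgroup. Let $m$ be its Haar probability measure. Put $G_1=G$ and $G_{j+1}=[G,G_j]$. The {\it step} is the largest $s$ with $G_s\neq\{1\}$. The {\it maximal torus factor} is $Z=G/G_2\G$, and $P_1$ denotes the set of probability measures on $X$ whose projection to $Z$ is Haar measure. A set $J$ of integers has {\it density zero} if $\#(J\cap[1,N])=o(N)$. It has {\it uniform density zero} if $\#(J\cap[M,N))=o(N-M)$ as $N-M\to\infty$.

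\begin{theorem}\label{nilThm}
Let $u\in G$, and suppose that $T(g\G)=ug\G$ has a dense orbit. Then for every $f\in C(X)$,
\begin{equation}\label{main}
\lim_{N-M\to\infty}\ \sup_{\mu\in P_1}\ \frac1{N-M}\sum_{n=M}^{N-1}\bigl|\mu(f_n)-m(f)\bigr|=0 .
\end{equation}
Consequently, for every $\mu\in P_1$:
\begin{enumerate}
\item[(a)] for all $f\in C(X)$ and $\e>0$, the set $\{n\in\ZZ:|\mu(f_n)-m(f)|>\e\}$ has uniform density zero;
\item[(b)] there is a set $J$ of density zero such that $T^n_\star\mu\to m$ as $n\to\infty$, $n\notin J$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nil2Thm}
If in addition $s\le2$, then $T^n_\star\mu\to m$ for every $\mu\in P_1$.
\end{theorem}

The hypothesis $\mu\in P_1$ is necessary. If it fails, some nontrivial character $\psi$ of $Z$ has $\mu(\psi)\ne0$, and $|\mu(\psi_n)|$ does not depend on $n$.

These are Theorems 1.2 and 1.3 of \cite{polo}, with one difference: there the set $J$ in (b) is said to have {\it uniform} density zero. For $s\le2$ this holds with $J=\emptyset$. In every other case it is false, even if $J$ is allowed to depend on the test function.

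\begin{theorem}\label{sharpThm}
Let $(X,T)$ be as in Theorem \ref{nilThm}, with $s\ge3$. There are $\mu\in P_1$ and $F\in C(X)$ such that every set $J$ with $\lim_{n\to\infty,\,n\notin J}\mu(F_n)=m(F)$ contains arbitrarily long intervals. In particular $T^n_\star\mu\not\to m$.
\end{theorem}

This answers \cite[Question 3.5]{polo} in the negative. The false clause comes from the second half of \cite[Lemma 2.7]{polo}, which passes from a statement like (a) to a single exceptional set of uniform density zero. That step is known to fail for general sequences \cite{bfms}.

Our argument also gives Theorems 1.4 and 1.5 of \cite{polo}, with the same correction (see Example \ref{skewEx}).

\begin{theorem}\label{skewThm}
Let $X=\TT^d$, let $\alpha$ be irrational, and let
\[ T(x_1,\dots,x_d)=(x_1+\alpha,\ x_2+\phi_1(x_1),\ \dots,\ x_d+\phi_{d-1}(x_1,\dots,x_{d-1})). \]
Assume that each $\phi_k$ is continuous and that, as a function of $x_k$, it has nonzero degree and is Lipschitz uniformly in the other variables. Let $m$ be Lebesgue measure, and let $P_1$ be the set of probability measures with Lebesgue first marginal. Then the conclusions of Theorem \ref{nilThm} hold. If $d=2$, so does that of Theorem \ref{nil2Thm}.
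\end{theorem}

The proof in \cite{polo} slices $\mu$ in Malcev coordinates, replaces the slices by measures with densities, and controls the errors in a metric on measures. It then applies either a geometric estimate or the Lebesgue spectrum theorem \cite{agh}, and finishes by studying invariant measures on the space $P_1$. For skew products it also needs a multiplicative ergodic theorem. Related averaged results of Leibman \cite{leibman} and of Kra, Shah and Sun \cite{kss} rest on equidistribution theorems for polynomial orbits.

We avoid all of this by working in $L^2(\mu)$. If $f$ transforms by a character of $G_s$, then the products $f_j\overline{f_k}$ are functions on a nilmanifold of lower step. So induction identifies the inner products of the $f_n$ in $L^2(\mu)$, on average, with their inner products in $L^2(m)$, however singular $\mu$ may be. The latter tend to zero by a change of variables.

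The individual devices are classical. Induction through characters of $G_s$ goes back to Green \cite{agh} and Parry \cite{parry}, and it is combined with van der Corput's inequality in \cite{greentao}. The two parts of Lemma \ref{transferLem} adapt, respectively, that inequality (compare \cite{bergelson}) and an argument of R\'enyi \cite{renyi}. The commutator identity in Proposition \ref{shearProp} underlies Parry's criterion for Lebesgue spectrum \cite{parry2}; see also \cite{ars}. Using such an identity with a displacement of size $1/n$ is the familiar shearing argument, which appears in Polo's first proof and, in operator form, in \cite{tiedra}. The decay of correlations in Section \ref{skew} descends from Furstenberg's degree argument \cite{furstenberg}; see \cite{ilr,tiedra}. What we add is the direct application of these devices to $\mu$, together with Theorem \ref{sharpThm}.

\section{Twisting and weak twisting}\label{twisting}

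Let $(X,T)$ be any system with an invariant probability measure $m$ and a factor $\pi:X\to Z$. Let $P_1$ be the set of probability measures $\mu$ with $\pi_\star\mu=\pi_\star m$. We regard functions on a factor as functions on $X$. Following \cite{polo}, call the system {\it twisting} if $T^n_\star\mu\to m$ for all $\mu\in P_1$, and {\it weakly twisting} if \eqref{main} holds for all $f$. (In \cite{polo}, $Z$ is the maximal equicontinuous factor, which for a minimal nilrotation is the maximal torus factor.) Define
\[ D(f)=\limsup_{N\to\infty}\ \sup_{\mu\in P_1}\ \frac1N\sum_{n=0}^{N-1}|\mu(f_n)-m(f)| . \]
Since $T_\star P_1=P_1$, statement \eqref{main} says exactly that $D(f)=0$. Also, $D$ is a seminorm with $D(f)\le2\|f\|$. Hence weak twisting, like twisting, need only be checked on a set of functions with dense linear span.

Statement (a) follows from \eqref{main} by Markov's inequality. For (b), recall that a bounded nonnegative sequence whose Ces\`aro means tend to zero tends to zero outside a set of density zero \cite[Theorem 1.20]{walters}. Apply this to $\sum_{k\ge1}2^{-k}|T^n_\star\mu(f^{(k)})-m(f^{(k)})|$, where the $f^{(k)}$ are dense in the unit ball of $C(X)$.

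\begin{lemma}\label{transferLem}
Let $f\in C(X)$ satisfy $m(f)=0$ and $c_n:=m(f_n\overline f)\to0$.
\begin{enumerate}
\item If $D(f_j\overline{f_k})=0$ for all $j,k\ge0$, then $D(f)=0$.
\item If $f_j\overline{f_k}\in C(Z)$ for all $j,k\ge0$, then $\mu(f_n)\to0$ for every $\mu\in P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $H\ge1$, and let $j,k$ range over $0,\dots,H-1$. Given a probability measure $\nu$, choose $|\omega_j|=1$ with $\omega_j\nu(f_j)=|\nu(f_j)|$. By Cauchy--Schwarz,
\[ \Bigl(\sum_j|\nu(f_j)|\Bigr)^2\le\nu\Bigl(\Bigl|\sum_j\omega_jf_j\Bigr|^2\Bigr)\le\sum_{j,k}|\nu(f_j\overline{f_k})| . \]
Take $\nu=T^n_\star\mu$, average over $n$, and use convexity of the square:
\[ \Bigl(\sum_j\frac1N\sum_{n=0}^{N-1}|\mu(f_{n+j})|\Bigr)^2\le\sum_{j,k}\frac1N\sum_{n=0}^{N-1}|T^n_\star\mu(f_j\overline{f_k})| . \]
On the left, the shift by $j$ changes each average by at most $2H\|f\|/N$. On the right, each average tends to $|m(f_j\overline{f_k})|=|c_{|j-k|}|$, uniformly in $\mu\in P_1$, by hypothesis. Therefore $H^2D(f)^2\le2H\sum_{n=0}^{H-1}|c_n|$. Divide by $H^2$ and let $H\to\infty$.

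(2) For fixed $k$ we have $\mu(f_n\overline{f_k})=m(f_n\overline{f_k})=c_{n-k}\to0$. The sequence $f_n$ is bounded in $L^2(\mu)$, so $\langle f_n,v\rangle\to0$ for every $v$ in the closed span of the $f_k$. This is trivially true for $v$ orthogonal to that span. Hence it holds for all $v\in L^2(\mu)$, and we take $v=1$.
\end{proof}

\section{Minimal rotations on nilmanifolds}\label{nil}

In this section we deduce Theorems \ref{nilThm} and \ref{nil2Thm} from Lemma \ref{transferLem} and one computation.

Passing to the universal cover changes none of $X$, $T$, $Z$ or $s$, so we assume that $G$ is simply connected. We use only the following standard facts (\cite{malcev}; see \cite[Chapters 1 and 5]{cg}). The map $\exp:\g\to G$ is a diffeomorphism, and $G_j=\exp\g_j$, where $\g_j$ is the lower central series of the Lie algebra $\g$. The group $\G\cap G_j$ is cocompact in $G_j$, its logarithm spans $\g_j$, and $G/G_j\G$ is again a nilmanifold.

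The group $G_s$ is central, and the torus $G_s/(\G\cap G_s)$ acts freely on $X$. For a character $\chi$ of this torus, let
\[ V_\chi=\{f\in C(X): f(zx)=\chi(z)f(x)\text{ for all }z\in G_s,\ x\in X\}. \]
Each $V_\chi$ is invariant under $T$. The $V_\chi$ together span a dense subspace of $C(X)$, as one sees by convolving with the Fej\'er kernels of the torus. Write $e(t)=e^{2\pi it}$.

\begin{proposition}\label{shearProp}
Let $s\ge2$, $\chi\ne1$ and $f\in V_\chi$. There is a one-parameter subgroup $(h_t)$ of $G_{s-1}$ such that, for all $n$, $t$ and $x$,
\begin{equation}\label{shear}
f(T^nh_tx)=e(nt)\,f(h_tT^nx).
\end{equation}
Moreover, $m(f_n\overline f)\to0$.
\end{proposition}

\begin{proof}
Write $[a,b]=aba^{-1}b^{-1}$ in $G$. Since $G_s$ is central, $g\mapsto[g,h]$ is a homomorphism $G\to G_s$ for each $h\in G_{s-1}$, and $[\exp A,\exp B]=\exp[A,B]$ for $A\in\g$, $B\in\g_{s-1}$.

We have $\chi(\exp C)=e(\xi(C))$ for a nonzero linear form $\xi$ on $\g_s=[\g,\g_{s-1}]$. As $\log(\G\cap G_{s-1})$ spans $\g_{s-1}$, we can choose $\gamma=\exp B\in\G\cap G_{s-1}$ with $\xi([\,\cdot\,,B])\not\equiv0$. Then $\psi(g)=\chi([g,\gamma])$ is a nontrivial character of $G$. It is trivial on $\G$, because $[\G,\gamma]\subset\G\cap G_s$. So $\psi$ is a nonconstant continuous function on $X$ with $\psi\circ T=\psi(u)\psi$. Since $T$ has a dense orbit, $\psi(u)\ne1$, and hence $\beta:=\xi([\log u,B])\neq0$. Put $h_t=\exp(tB/\beta)$. Then $\chi([u,h_t])=e(t)$ and $u^nh_t=[u,h_t]^nh_tu^n$, which gives \eqref{shear}.

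Now let $c_n=m(f_n\overline f)$ and $h=h_{1/(2n)}$. Since $h$ preserves $m$, \eqref{shear} gives
\[ c_n=\int f(T^nhx)\overline{f(hx)}\,dm(x)=-\int f(hT^nx)\overline{f(hx)}\,dm(x). \]
The last integral differs from $c_n$ by at most $2\|f\|\,\|f\circ h-f\|$. Thus $|c_n|\le\|f\|\,\|f\circ h-f\|$, which tends to zero because $h\to1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{nilThm} and \ref{nil2Thm}]
We induct on $s$. If $s=1$, then $P_1=\{m\}$ and there is nothing to prove. Let $s\ge2$. The factor $Y=G/G_s\G$ has step $s-1$, has a dense orbit, and has the same maximal torus factor as $X$. By induction, $D$ vanishes on $C(Y)=V_1$.

Let $f\in V_\chi$ with $\chi\ne1$. Then $m(f)=0$, since $m$ is $G_s$-invariant, and $m(f_n\overline f)\to0$ by Proposition \ref{shearProp}. All the $f_j$ lie in $V_\chi$, so $f_j\overline{f_k}\in V_1$. Lemma \ref{transferLem}(1) gives $D(f)=0$. As the $V_\chi$ span a dense subspace, $D\equiv0$.

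If $s=2$, then $V_1=C(Z)$. For $\mu\in P_1$ we have $\mu(f_n)=m(f)$ when $f\in V_1$, and Lemma \ref{transferLem}(2) gives $\mu(f_n)\to0=m(f)$ when $f\in V_\chi$, $\chi\ne1$. Hence $T^n_\star\mu\to m$.
\end{proof}

The character $\psi$ is a function on $Z$, so the proof needs a dense orbit only in $Z$. Every invariant probability measure then lies in $P_1$, and \eqref{main} forces it to equal $m$. Thus the argument also reproves the theorem of Green and Parry \cite{agh,parry} that $T$ is uniquely ergodic and minimal whenever the rotation on $Z$ is minimal.

\section{Skew products}\label{skew}

Here $Z$ is the first coordinate circle. The identity \eqref{shear} now holds only approximately, but that is enough.

\begin{proof}[Proof of Theorem \ref{skewThm}]
We induct on $d$, the case $d=1$ being trivial. Write $X=Y\times\TT$ and $T(y,z)=(Sy,z+\phi(y))$, where $Y=\TT^{d-1}$ and $\phi=\phi_{d-1}$. By induction $(Y,S)$ is weakly twisting, so $D$ vanishes on $C(Y)$. Every $S$-invariant probability measure has Lebesgue first marginal, and hence is Lebesgue measure by \eqref{main}. In particular, $S$ is ergodic.

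It remains to treat the characters $f(x)=e(l_1x_1+\dots+l_dx_d)$ with $l_d\ne0$. For these, $m(f)=0$ and $f_j\overline{f_k}\in C(Y)$. When $d=2$ we have $Y=Z$. So both assertions follow from Lemma \ref{transferLem} once we show that $c_n=m(f_n\overline f)\to0$.

Let $h_t$ add $t$ to the coordinate $x_{d-1}$. On $Y$ it commutes with $S$. Let $\phi'=\partial\phi/\partial x_{d-1}$, taken to be $0$ where the derivative does not exist. This is a bounded measurable function whose integral is the degree $q\ne0$. For $x=(y,z)$, the point $T^nh_tx$ is obtained from $h_tT^nx$ by adding to the last coordinate the number
\[ \Delta(y)=\sum_{j=0}^{n-1}\int_0^t\phi'(h_rS^jy)\,dr=\int_0^t\sum_{j=0}^{n-1}\phi'(S^jh_ry)\,dr . \]
Take $t=1/(2nl_dq)$. Since each $h_r$ preserves Lebesgue measure, the mean ergodic theorem gives
\[ \Bigl\|l_d\Delta-\frac12\Bigr\|_{L^1}\le\frac1{2|q|}\Bigl\|\frac1n\sum_{j=0}^{n-1}\phi'\circ S^j-q\Bigr\|_{L^1}\longrightarrow0 . \]
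Finally, $f\circ h_t=e(l_{d-1}t)f$, so
\[ c_n=\int f(T^nh_tx)\overline{f(h_tx)}\,dm(x)=\int e(l_d\Delta)\,f_n\overline f\,dm=-c_n+o(1). \qedhere \]
\end{proof}

\section{Systems that are not twisting}\label{sharp}

When $s\ge3$, the flow $h_t$ moves points within the fibers over $Z$. We may then displace each point by its own amount without leaving $P_1$, and use \eqref{shear} to align the phases of $f_n$ at infinitely many times. We work in the setting of Section \ref{twisting}.

\begin{proposition}\label{badProp}
Let $(h_t)$ be a continuous flow on $X$ with $\pi\circ h_t=\pi$. Suppose that some $f\in C(X)$ with $m(f)=0<m(|f|)$ satisfies \eqref{shear}. Then the conclusion of Theorem \ref{sharpThm} holds.
\end{proposition}

\begin{proof}
Choose an integer $b\ge2$ so large that $\delta=1/(b-1)$ satisfies
\[ \eta:=\sup_{0\le t\le\delta}\|f\circ h_t-f\|+2\pi\delta\|f\|\le\tfrac12m(|f|). \]
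Choose Borel functions $\theta_1,\theta_2,\ldots:X\to[0,1)$ successively, so that the sums $\tau_k=\sum_{j=1}^kb^{-j}\theta_j$ satisfy
\[ e(b^k\tau_k(x))\,f(T^{b^k}x)=|f(T^{b^k}x)|\qquad(x\in X). \]
This is possible because $b^k\tau_k=b^k\tau_{k-1}+\theta_k$. The limit $\tau=\lim_k\tau_k$ satisfies $0\le\tau\le\delta$ and $0\le b^k(\tau-\tau_k)\le\delta$.

Let $\mu$ be the image of $m$ under $x\mapsto h_{\tau(x)}x$. Then $\mu\in P_1$, since $\pi\circ h_t=\pi$. For $n=b^k$, \eqref{shear} gives
\begin{align*}
\Bigl|f(T^nh_{\tau(x)}x)-|f(T^nx)|\Bigr|
&=\bigl|e(n\tau(x))f(h_{\tau(x)}T^nx)-e(n\tau_k(x))f(T^nx)\bigr|\\
&\le\eta .
\end{align*}
Integrating against $m$, we get $|\mu(f_n)|\ge\frac12m(|f|)$ for all these $n$. Hence $T^{n_k}_\star\mu\to\nu$ for some sequence $n_k\to\infty$ and some $\nu\ne m$.

Since $T_\star$ is injective and fixes $m$, we have $T^j_\star\nu\ne m$ for every $j\ge0$. By Baire's theorem, $C(X)$ is not a countable union of proper closed subspaces. So there is $F\in C(X)$ with $\nu(F_j)\ne m(F)$ for all $j\ge0$. Suppose that $\mu(F_n)\to m(F)$ outside $J$. For each $j$ we have $\mu(F_{n_k+j})\to\nu(F_j)\ne m(F)$, so $n_k+j\in J$ for all large $k$. Thus, for every $L$, the set $J$ contains $\{n_k,\dots,n_k+L\}$ once $k$ is large.
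\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpThm}]
The group $G_s$ acts nontrivially on $X$, and the $V_\chi$ span a dense subspace of $C(X)$. So there is a nonzero $f\in V_\chi$ with $\chi\ne1$, and it satisfies $m(f)=0<m(|f|)$. The subgroup $(h_t)$ of Proposition \ref{shearProp} lies in $G_{s-1}\subset G_2$, so it acts trivially on $Z$. Apply Proposition \ref{badProp}.
\end{proof}

\begin{example}\label{skewEx}
Let $T(x,y,z)=(x+\alpha,y+x,z+y)$ on $\TT^3$. The last coordinate of $T^n(x,y,z)$ is $z+ny+\binom n2x+\binom n3\alpha$. Hence \eqref{shear} holds with $f(x,y,z)=e(z)$ and $h_t(x,y,z)=(x,y+t,z)$, and Proposition \ref{badProp} applies. So in Theorem \ref{skewThm}, too, the exceptional set in (b) cannot in general have uniform density zero.
\end{example}

\end{document}
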